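\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\Pr{\mathrm{Pr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}

\begin{document}
\title[2D no-slip convection in long boxes]{Pattern Selection in 2D No-Slip
Rayleigh--B\'enard Convection at Large Critical Length Scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Rayleigh--B\'enard convection in a rectangle with no-slip, perfectly
conducting boundary. At a critical length scale two modes lose stability together.
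Sengul, Shen and Wang listed the attractors that can bifurcate there, under
hypotheses which they checked numerically. They left open whether mixed modes can
be stable at small Prandtl number beyond the second critical length. We settle
this for all sufficiently long boxes, with no unverified hypothesis and no use of
a computer. At most two modes are critical, and the critical lengths form an
infinite sequence $L_n$. The normalized determinant of the cubic coefficients at
$L_n$ equals $-4\gamma^2/(3n^2)+O(n^{-3})$, uniformly in the Prandtl number, where
$\gamma\in(1/9,1]$ is an absolute constant. Hence the mixed modes are saddles for
every Prandtl number. We also determine the global attractor near each of these
critical points, and show that every solution converges to one of at most nine
steady states.
\end{abstract}
\maketitle

\section{Introduction}
A fluid heated from below is the standard example of a pattern forming system. In
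a container, the side walls decide which roll pattern appears at onset, even when
they are far apart. This paper concerns that selection in a two-dimensional box of
height $1$ and length $L$, all of whose walls are rigid and perfectly conducting.

Linear stability in rigid boxes has been computed by Lee--Schultz--Boyd \cite{LSB}
and Mizushima \cite{Miz}, among others. The critical mode changes its horizontal
parity at certain critical length scales, where two modes are critical at once.

On the nonlinear side, Ma and Wang \cite{MW1,MW2} proved that an attractor
bifurcates from the state of rest at the critical Rayleigh number. Sengul, Shen and
Wang \cite{SSW} studied this attractor at a critical length. They assumed that
exactly two modes of prescribed parities are critical, and that the reduced
equations are non-degenerate. They obtained a circle carrying four or eight steady
states, with four possible stability scenarios. The mixed modes can be stable only
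if a determinant $D_3$ of cubic coefficients is positive. Their computations give
$D_3>0$ below a critical Prandtl number at the first two critical lengths. For the
higher ones they left open whether such a Prandtl number is very small or does not
exist.

Long boxes have been studied by asymptotic methods since Segel \cite{Seg}; see
Drazin \cite{Dra}, Daniels \cite{Dan}, Stewartson--Weinstein \cite{SW} and
Cross--Daniels--Hohenberg--Siggia \cite{CDHS}. The interaction of an even and an
odd mode was examined by Kidachi \cite{Kid}, Nagata \cite{Nag} and
Hirschberg--Knobloch \cite{HK}. From this literature come the alternation of
parities, the description of a wall by a boundary condition for the roll envelope,
and the observation that the two-mode equations become rotation invariant as
$L\to\infty$. We claim no novelty for these ideas. As far as we know, that work
relies on formal expansions or numerically evaluated constants, and much of it
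takes the plates to be stress-free.

There are two obstacles to a proof. Because of the limiting rotation invariance,
$D_3$ vanishes at leading order, and its sign is decided at relative order
$L^{-2}$. Moreover, the coefficient at that order depends on a wall problem which
cannot be solved by separation of variables. We show that this coefficient is a
negative multiple of $\gamma^2$, where $\gamma$ measures how strongly a wall
distinguishes the phases of a roll. A Rellich identity then bounds $\gamma$ from
below by data of the infinite layer, and these can be estimated by hand.

The results are as follows. First, for large $L$ at most two modes are critical.
The critical lengths form a sequence $L_n$ at which two eigenvalues of the parities
assumed in \cite{SSW} cross transversally.

Second, for all large $n$ and \emph{all} Prandtl numbers, the four cubic
coefficients and $D_3$ are negative. The threshold for $n$ is independent of the
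Prandtl number, so these lengths have no critical Prandtl number. The leading term
of the normalized determinant is the same for every fluid.

Third, we describe the global attractor in a full neighborhood of each such
critical point, including the parameters at which the mixed modes bifurcate. The
threshold for $n$ is not computed, so the question of \cite{SSW} remains open for
the shorter boxes.

Section 2 fixes the setting and Section 3 treats the linear problem. The main
theorems are stated in Section 4 and proved in Section 5, using an expansion of the
cubic coefficients which is established in Section 6. Section 7 contains a
discussion.

\section{Governing Equations and the Functional Setting}
Let $\Omega=(-L/2,L/2)\times(0,1)$. The velocity $\mathbf u=(u,w)$ and the
temperature perturbation $\theta$ satisfy
\begin{equation}\label{bous}
\begin{aligned}
&\mathbf u_t+(\mathbf u\cdot\nabla)\mathbf u
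 =\Pr(\Delta\mathbf u-\nabla p)+\sqrt{R\,\Pr}\,\theta\,\mathbf e_z,
 \qquad \nabla\cdot\mathbf u=0,\\
&\theta_t+\mathbf u\cdot\nabla\theta=\Delta\theta+\sqrt{R\,\Pr}\,w,
 \qquad \mathbf u=0,\ \theta=0\ \text{ on }\partial\Omega .
\end{aligned}
\end{equation}
Here $R$ and $\Pr$ are the Rayleigh and Prandtl numbers. Put $\rho=\sqrt R$,
$\lambda=1/\Pr$, $\theta=\sqrt{\Pr}\,\vartheta$, $\mathbf u=(\psi_z,-\psi_x)$ and
$U=(\psi,\vartheta)$. For a domain $D$, let $\cV(D)=H^2_0(D)\times H^1_0(D)$, and
let $\|\cdot\|_D$ be the norm of $H^2(D)\times H^1(D)$. Define
\begin{gather*}
\fe(U)=\psi_{xx}^2+2\psi_{xz}^2+\psi_{zz}^2+|\nabla\vartheta|^2,\qquad
E(U)=\int\fe(U),\qquad J(U)=-2\int\psi_x\vartheta,\\
Q=E-\rho J,\qquad |U|_\lambda^2=\int\lambda|\mathbf u|^2+\vartheta^2,\\
T(U,U',U'')=\int\lambda\,(\mathbf u\cdot\nabla)\mathbf u'\cdot\mathbf u''
 +(\mathbf u\cdot\nabla\vartheta')\,\vartheta''.
\end{gather*}
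We use the same letters for the associated symmetric bilinear forms. On
$\cV(\Omega)$, the form $T$ is antisymmetric in its last two arguments. By
Poincar\'e's inequality in $z$, $E^{1/2}$ is equivalent to $\|\cdot\|_\Omega$,
uniformly in $L$. The weak form of \eqref{bous} is
\begin{equation}\label{weak}
(U_t,V)_\lambda+Q(U,V)+T(U,U,V)=0,\qquad V\in\cV(\Omega).
\end{equation}
The operator of $Q$ does not involve $\Pr$. It is
\[
AU=(\Delta^2\psi-\rho\vartheta_x,\ -\Delta\vartheta+\rho\psi_x).
\]

The problem is invariant under
\[
\cP U=(-\psi,\vartheta)(-x,z),\qquad \mathcal ZU=(-\psi,-\vartheta)(x,1-z).
\]
We call $U$ \emph{$z$-even} or \emph{$z$-odd} if both components are even, or both
are odd, about $z=1/2$. The $z$-even fields with $\cP U=U$ and $\cP U=-U$ form the
parity classes 2 and 1 of \cite{SSW}.

Let $R_\pm(L)^{-1/2}$ be the maximum of $J/E$ over the fields with $\cP U=\pm U$,
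and let $U_\pm$ be a maximizer. The critical Rayleigh number is
$R_c=\min(R_+,R_-)$, and $m$ denotes the dimension of the kernel of $A$ at $R_c$.
Let $\beta_1$ and $\beta_2$ be the largest eigenvalues of the linearization in the
classes $+$ and $-$. They are the maxima of $-Q(U)/|U|_\lambda^2$, and have the
signs of $R-R_+$ and $R-R_-$.

Unless stated otherwise, $c$, $C$ and the constants in $O(\cdot)$ are independent
of $L$ and $\Pr$.

\section{Linear Analysis}
\subsection{The infinite layer}
In this subsection $\|\cdot\|$ is the norm of $L^2(0,1)$. On fields
$e^{i\xi x}(iF(z),G(z))$ with $(F,G)\in H_0^2\times H_0^1$, the form $Q$ reduces to
\begin{align*}
\fq_\xi(F,G)&=[F,G]_\xi^2-2\rho\xi\Re(F,G),\\
[F,G]_\xi^2&=\|F''\|^2+2\xi^2\|F'\|^2+\xi^4\|F\|^2+\|G'\|^2+\xi^2\|G\|^2 .
\end{align*}
The neutral curve is $\cR(\xi)=\sup\{R:\fq_\xi\ge0\}$, and we set
$R_\infty=\inf\cR$.

We use the classical expansion in $v_j=\sqrt2\sin j\pi z$; see \cite{Jef,Cha}. Let
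$F_j,G_j$ be the coefficients of $F,G$, and put
\[
s=\xi^2/\pi^2,\qquad r=R/\pi^4,\qquad h_j=(j^2+s)^2-\frac{rs}{j^2+s}.
\]
The conditions $F'(0)=F'(1)=0$ say that $\sum jF_j$ vanishes over the odd and over
the even $j$. Completing the square gives
\begin{equation}\label{square}
\fq_\xi=\pi^4\sum_jh_j|F_j|^2
+\pi^2\sum_j(j^2+s)\Big|G_j-\frac{\rho\xi F_j}{\pi^2(j^2+s)}\Big|^2 .
\end{equation}
Assume in this subsection that $r\le18$. For $j\ge2$ we have
$rs/(j^2+s)^3\le4r/(27j^4)\le1/6$. Therefore
\begin{equation}\label{coer}
\fq_\xi(F,G)\ge\tfrac12[F,G]_\xi^2
\quad\text{if $F_1=0$, or if $|\xi|$ is large.}
\end{equation}
In particular $Q\ge\frac12E$ on $z$-odd fields.

Let $(f_\xi,g_\xi)$ minimize $\fq_\xi$ subject to $F_1=1$, and let $\mu(\xi,R)$ be
the minimum. By \eqref{square},
\[
\mu=\pi^4M,\qquad M=h_1+\frac1Z,\qquad Z=\sum_{j=3,5,\dots}\frac{j^2}{h_j}.
\]
The coefficients of $f_\xi$ are $f_1=1$, $f_j=-j/(h_jZ)$ for odd $j\ge3$, and
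$f_j=0$ for even $j$. The minimizer is real, $z$-even and analytic in $(\xi,R)$.
We have $\partial_R\mu<0$ for $\xi\neq0$, and
\begin{equation}\label{split}
\fq_\xi(F,G)=\mu|F_1|^2+\fq_\xi\big((F,G)-F_1(f_\xi,g_\xi)\big).
\end{equation}
Thus $\fq_\xi\ge0$ if and only if $\mu\ge0$.

The shape of the neutral curve is well known from computations. We prove what we
need about it, because the same argument gives the key inequality \eqref{key}.

\begin{lemma}\label{layer}
We have $R_\infty<18\pi^4$. The infimum is attained at exactly one $k>0$, and
$\cR'':=\cR''(k)>0$. If $(f,g)=(f_k,g_k)$ at $R=R_\infty$, then
\begin{equation}\label{key}
\sigma:=\tfrac12\partial_\xi^2\mu(k,R_\infty)>\tfrac{20}9\sigma_0,
\qquad\text{where }\sigma_0:=k^2\|f\|^2+\|g\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Test with $\xi^2=10$, $F=z^2(1-z)^2$ and a multiple of $G=z(1-z)$. Then
$[F,0]_\xi^2=844/630$, $[0,G]_\xi^2=2/3$ and $(F,G)=1/140$. Hence
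$R_\infty\le47264/27<1751<18\pi^4$.

Let primes denote $\partial_s$. We have
\[
h_j'=2(j^2+s)-\frac{rj^2}{(j^2+s)^2},\qquad h_j''=2+\frac{2rj^2}{(j^2+s)^3},
\qquad M'=\sum_jh_j'f_j^2 .
\]
Here $h_j'>0$ for $j\ge3$, and $h_1'\ge4.2-18/4.41>0$ for $s\ge1.1$. So $M'>0$ on
$[1.1,\infty)$, while $M>0$ at $s=0$. At $R=R_\infty$ it follows that $M\ge0$, that
$M$ has a zero, and that all zeros lie in $(0,1.1)$.

Let $0\le s\le1.1$. Regard $h_j'/h_j$, $j=3,5,\dots$, as a random variable with
probabilities $j^2/(h_jZ)$. Differentiating $1/Z$ twice gives
\[
M''=\sum_jh_j''f_j^2-\frac2Z\operatorname{Var}(h_j'/h_j).
\]
For $j\ge3$,
\[
2h_j-(j^2+s)h_j'=\frac{r(j^2-2s)}{j^2+s}\ge0 .
\]
So the variable lies in $[0,2/(9+s)]$, and its variance is at most $(9+s)^{-2}$.
Also $1/Z\le h_3/9\le(9+s)^2/9$. Hence
\begin{equation}\label{convex}
M''\ge\sum_jh_j''f_j^2-\tfrac29>0 .
\end{equation}
The zero is therefore unique and non-degenerate. This defines $k$, and
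$\cR''=-2\sigma/\partial_R\mu>0$.

At this zero $\sigma=2k^2M''$, and \eqref{square} gives
\[
\sigma_0=k^2\sum_j\Big(1+\frac r{(j^2+s)^2}\Big)f_j^2 .
\]
Subtract $10\sigma_0/(9k^2)$ from the lower bound in \eqref{convex}. The terms with
$j\ge3$ are positive, since $2j^2>\frac{10}9(j^2+s)$. The remaining terms add up to
\[
\frac23-\frac{r(10s-8)}{9(1+s)^3}\ge\frac23-\frac6{2.1^3}>0,
\]
because $(10s-8)/(1+s)^3$ increases on $[0,1.1]$. This is \eqref{key}.
\end{proof}

Define the complex waves $W(\xi)=e^{i\xi x}(if_\xi,g_\xi)$. They satisfy
\begin{equation}\label{AW}
AW(\xi)=\mu\,e^{i\xi x}(iv_1,0),\qquad \cP W(\xi)=\overline{W(\xi)} .
\end{equation}
By Lemma \ref{layer} and the analytic Morse lemma, there are even analytic
functions
\[
\xi_0(q)=k+O(q^2),\qquad \hat R(q)=R_\infty+\tfrac12\cR''q^2+O(q^4)
\]
such that $\cR(\xi_0\pm q)=\hat R(q)$ for small $q$. At $R=\hat R(q)$, the waves
$W_\pm=W(\xi_0\pm q)$ solve $AW_\pm=0$. So do
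\[
\sC_q=\frac{W_++W_-}2,\qquad \sS_q=\frac{W_+-W_-}{2iq}.
\]
Both are analytic in $q$, with $\sC_0=W(k)$ and $\sS_0=-i\partial_\xi W(k)$.

\subsection{A single side wall}
Let $\Pi=(0,\infty)\times(0,1)$. Fix a smooth function $\chi(x)$ equal to $0$ for
$x\le1/2$ and to $1$ for $x\ge1$.

\begin{lemma}\label{hardy}
At $R=R_\infty$, every $U\in\cV(\Pi)$ satisfies
\[
\int_\Pi(1+x)^{-2}\fe(U)\le CQ(U).
\]
\end{lemma}

\begin{proof}
We first claim that
\[
\fq_\xi(F,G)\ge c(\xi^2-k^2)^2|F_1|^2+c\big[(F,G)-F_1(f,\xi g/k)\big]_\xi^2 .
\]
For large $|\xi|$ this follows from \eqref{coer}. For bounded $\xi$ it follows from
\eqref{split} and \eqref{coer}, since $\mu\ge c(\xi^2-k^2)^2$ and
$(f_\xi,g_\xi)-(f,\xi g/k)$ vanishes at $\xi=\pm k$.

Extend $U$ by zero, and set $p(x)=\int_0^1\psi v_1\,dz$ and $U^\flat=(pf,-p'g/k)$.
By the claim and Plancherel's theorem,
\[
Q(U)\ge c\int|p''+k^2p|^2dx+cE(U-U^\flat).
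\]
Since $p(0)=p'(0)=0$, we have $|p'+ikp|(x)\le\int_0^x|p''+k^2p|$. As $p$ is real,
Hardy's inequality bounds the $L^2$ norms of $p$, $p'$ and $p''$, each divided by
$1+x$, by $CQ(U)^{1/2}$. This controls $U^\flat$.
\end{proof}

\begin{lemma}\label{wall}
There are $\eta>0$ and complex numbers $\kappa_q,\nu_q$, analytic in small $q$,
with the following property. For each $b\in\mathbb C$, the equation $AY=0$ in $\Pi$
at $R=\hat R(q)$ has a solution which satisfies the boundary conditions on all of
$\partial\Pi$ and has the form
\begin{equation}\label{Yb}
Y_b=\Re(a\sC_q+b\sS_q)+N_b,\qquad a=\kappa_qb+\nu_q\bar b,
\qquad \|e^{\eta x}N_b\|_\Pi\le C|b| .
\end{equation}
\end{lemma}

\begin{proof}
Let $A(\xi)$ be the operator on $(0,1)$ obtained from $A$ at $R_\infty$ by
replacing $\partial_x$ with $i\xi$. By \eqref{coer}, \eqref{split} and Lemma
\ref{layer}, we can choose $\eta>0$ so that $A(\xi)^{-1}$ has no singularity in
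$|\Im\xi|\le\eta$ other than $\pm k$. In that strip it is uniformly bounded for
large $|\Re\xi|$, in the norm $[\cdot]_{\Re\xi}$ and its dual. By \eqref{split}, its
singular part near $k$ is $\mu(\xi)^{-1}(if_\xi,g_\xi)$ times an analytic
functional.

Consider the real linear map
\[
\mathfrak B_q:e^{-\eta x}\cV(\Pi)\times\mathbb C\to e^{-\eta x}\cV(\Pi)^*,\qquad
\mathfrak B_q(N,a)=A\big(N+\chi\Re(a\sC_q)\big).
\]
It is analytic in $q$. We show that $\mathfrak B_0$ is an isomorphism.

Suppose $Y=N+\chi\Re(a\sC_0)$ solves $AY=0$. Put $\chi_\ell=1-\chi(x/\ell)$. Then
$Q(Y,\chi_\ell^2Y)=0$. In $Q(\chi_\ell Y)-Q(Y,\chi_\ell^2Y)$, the terms with at most
one derivative on the cut-offs cancel. So $Q(\chi_\ell Y)=O(1/\ell)$ as
$\ell\to\infty$. Lemma \ref{hardy} gives $Y=0$, and hence $a=0$ and $N=0$.

Now let $F\in e^{-\eta x}\cV(\Pi)^*$. By Lemma \ref{hardy}, $F$ is bounded in the
norm $Q^{1/2}$. The Riesz theorem gives a solution of $AY=F$ which satisfies the
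boundary conditions and has $\int(1+x)^{-2}\fe(Y)<\infty$. On the whole layer,
$A(\chi Y)$ is supported in $x>0$ and decays like $F$. Write $\chi Y$ as a Fourier
integral along $\Im\xi=-\eta$, and move the contour to $\Im\xi=\eta$, as in
\cite[Ch.~5]{KMR}. The double poles at $\pm k$ contribute $\Re(a\sC_0+b\sS_0)$. The
remainder, multiplied by $e^{\eta x}$, has finite energy. Since $\sS_0$ grows
linearly, the weighted bound on $Y$ forces $b=0$. Thus $\mathfrak B_0$ is onto.

It follows that $\mathfrak B_q$ is invertible for small $q$. Take
$(N,a)=-\mathfrak B_q^{-1}A(\chi\Re(b\sS_q))$ and
$Y_b=N+\chi\Re(a\sC_q+b\sS_q)$. The map $b\mapsto a$ is real linear, so it has the
stated form.
\end{proof}

The relation between $a$ and $b$ is a version of the envelope boundary condition of
\cite{Dan,CDHS}. We write
\[
\kappa=\kappa_0,\qquad \nu=\nu_0=\frac{\gamma}{2k}e^{i\delta},\qquad\gamma\ge0 .
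\]
Everything below depends on the fact that $\gamma\ne0$.

\begin{lemma}\label{gamma}
We have $1/9<\gamma\le1$, and $\delta$ can be taken in $(-\pi,0)$.
\end{lemma}

\begin{proof}
Take $q=0$. We use the following regularity result \cite{BR}. On a rectangle, a
clamped $\psi$ lies in $H^3$ if $\Delta^2\psi\in H^{-1}$, and in $H^4$ if
$\Delta^2\psi\in L^2$. Together with the $H^2$ regularity of the Dirichlet
Laplacian and a cut-off, it shows that $Y_b\in H^4\times H^2$ up to the wall. For
$x>0$ the solution is smooth, and all derivatives of $N_b$ decay exponentially.

For $Y=(\psi,\vartheta)$ and $Y'=(\phi,\tau)$, define the bilinear flux
\begin{multline*}
\omega(Y,Y')=\int_0^1\big[\psi_{xxx}\phi-\psi_{xx}\phi_x+\psi_x\phi_{xx}
-\psi\phi_{xxx}-2(\psi_{xz}\phi_z-\psi_z\phi_{xz})\\
-(\vartheta_x\tau-\vartheta\tau_x)+\rho(\psi\tau-\vartheta\phi)\big]\,dz .
\end{multline*}
Under the boundary conditions on the plates,
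\[
\partial_x\omega=\int_0^1(AY\cdot Y'-Y\cdot AY')\,dz .
\]
So $\omega$ is constant for two solutions. We evaluate it at infinity and at the
wall.

By \eqref{AW},
\[
\omega\big(W(\xi),\overline{W(\xi')}\big)
=e^{i(\xi-\xi')x}\,\frac{\mu(\xi)-\mu(\xi')}{i(\xi-\xi')} .
\]
Write $\mu=\sigma(\xi-k)^2+\sigma_3(\xi-k)^3+\cdots$, and differentiate at
$\xi=\xi'=k$. This gives
\[
\omega(\sC_0,\bar\sC_0)=0,\qquad
\omega(\sC_0,\bar\sS_0)=-\omega(\sS_0,\bar\sC_0)=\sigma,\qquad
\omega(\sS_0,\bar\sS_0)=-i\sigma_3 .
\]
The fluxes without conjugation are constant and are also polynomials times
$e^{2ikx}$, so they vanish. Thus two solutions with wave parts
$\Re(a\sC_0+b\sS_0)$ and $\Re(a'\sC_0+b'\sS_0)$ have flux
\begin{equation}\label{flux}
\omega=\tfrac12\Re\big[\sigma(a\bar b'-b\bar a')-i\sigma_3b\bar b'\big].
\end{equation}
At the wall, on the other hand,
\begin{equation}\label{fluxwall}
\omega(Y_b,Y')=\int_0^1(\psi_{xxx}\phi-\psi_{xx}\phi_x-\vartheta_x\tau)(0,z)\,dz .
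\end{equation}
We make three choices of $Y'$.

First, take $b=1$ and $Y'=Y_i$. Then \eqref{fluxwall} vanishes, and \eqref{flux}
gives $\sigma_3=2\sigma\Im\kappa$.

Second, take $Y'=\partial_xY_b$, for which $(a',b')=(ika+b,ikb)$. Formula
\eqref{fluxwall} remains valid. Indeed, the only terms without a trace are
$\psi\psi_{xxxx}$ and $\vartheta\vartheta_{xx}$, and their averages over
$0<x<\epsilon$ tend to zero by Poincar\'e's inequality. Using
$\sigma_3=2\sigma\Im\kappa$, we obtain the Rellich identity
\begin{equation}\label{rellich}
H(b):=\int_0^1(\psi_{xx}^2+\vartheta_x^2)(0,z)\,dz
=\frac\sigma2\big(|b|^2-2k\Im(\nu\bar b^2)\big).
\end{equation}
Since $H\ge0$ for all $b$, we get $\gamma\le1$.

Third, take $b=1$ and $Y'=\Re\sC_0=(-f\sin kx,\ g\cos kx)$. Here $\phi$ vanishes at
the wall, so $\psi_{xxx}$ drops out and
\[
\int_0^1(kf\psi_{xx}-g\vartheta_x)(0,z)\,dz=-\frac\sigma2 .
\]
The Cauchy--Schwarz inequality gives $\sigma^2/4\le\sigma_0H(1)$. By
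\eqref{rellich} and \eqref{key},
\[
-2k\Im\nu\ge\frac\sigma{2\sigma_0}-1>\frac19 . \qedhere
\]
\end{proof}

\subsection{The long box}
Let $d=L/2-|x|$ be the distance to the side walls. Fix $\eta'\in(0,\eta/2]$, to be
taken small in Section 6, and put
\[
\varpi(x)=e^{\eta'L/2}/\cosh\eta'x .
\]
This weight is comparable to $e^{\eta'd}$, and $|\varpi'|+|\varpi''|\le C\eta'\varpi$.

\begin{proposition}\label{box}
For large $L$, each of $R_\pm(L)$ is simple in its class, $U_\pm$ is $z$-even, and
\begin{equation}\label{Rpm}
R_\pm(L)=R_\infty+\frac{\pi^2\cR''}{2L^2}
-\frac{2\pi^2\cR''}{L^3}\Re(\kappa\pm\nu e^{ikL})+O(L^{-4}).
\end{equation}
The derivative of the remainder is also $O(L^{-4})$. With $\varepsilon_+=1$,
$\varepsilon_-=i$ and a suitable normalization,
\begin{gather*}
U_\pm=B_\pm+N_\pm,\qquad
B_\pm=\Re\big[\varepsilon_\pm(\sC_{q_\pm}+i\alpha_\pm q_\pm\sS_{q_\pm})\big],
\qquad \|\varpi N_\pm\|_\Omega\le C/L,\\
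q_\pm=\frac\pi L+O(L^{-2}),\qquad
\alpha_\pm=-\frac\pi L\Im(\kappa\pm\nu e^{ikL})+O(L^{-2}),
\end{gather*}
and $|R_\pm-\hat R(q_\pm)|\le Ce^{-\eta L/2}$.
\end{proposition}

\begin{proof}
We glue wall solutions to a bulk wave, as in the method of compound expansions
\cite{MNP}. For real $\alpha$, the field
$B=\Re[\varepsilon_\pm(\sC_q+i\alpha q\sS_q)]$ satisfies $\cP B=\pm B$. Write
$qL=\pi-2\tau$. In the coordinate $x+L/2$, this field is $\Re(a\sC_q+b\sS_q)$ with
\[
a=\varepsilon_\pm e^{-i\xi_0L/2}(\sin\tau-i\alpha\cos\tau),\qquad
b=\varepsilon_\pm e^{-i\xi_0L/2}q(\cos\tau+i\alpha\sin\tau).
\]
The relation between $a$ and $b$ in \eqref{Yb} becomes
\[
\tan\tau-i\alpha=q\big[\kappa_q(1+i\alpha\tan\tau)
\pm\nu_qe^{i\xi_0L}(1-i\alpha\tan\tau)\big].
\]
Treat $h=1/L$ and $\Theta=kL\bmod2\pi$ as independent parameters. Then
$q=h(\pi-2\tau)$ and $\xi_0L=\Theta+(\xi_0(q)-k)/h$ are analytic at $h=0$. The
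implicit function theorem gives real analytic solutions with
\[
\tau_\pm-i\alpha_\pm=\pi h(\kappa\pm\nu e^{i\Theta})+O(h^2).
\]
Consequently $\hat R(q_\pm)$ has the expansion \eqref{Rpm}, and its remainder is
$h^4$ times an analytic function of $(h,\Theta)$.

Cut off $N_b(x+L/2,z)$ in $-1<x<0$. Add it, and its image under $\pm\cP$, to $B_\pm$.
The result lies in $\cV(\Omega)$, has energy of order $L$, and solves $AU=0$ at
$R=\hat R(q_\pm)$ up to an error $O(e^{-\eta L/2})$ in $\cV(\Omega)^*$. Apply the
spectral theorem to the compact operator that represents $J$ in the inner product
$E$. It yields a neutral value of $R$, in the class $\pm$, within
$O(e^{-\eta L/2})$ of $\hat R(q_\pm)$.

To see that this value is the first one, let $L'$ be the least multiple of $2\pi/k$
with $L'\ge L$. Extend $U\in\cV(\Omega)$ by zero to an $L'$-periodic field, and
expand it in a Fourier series in $x$. Within one $\cP$-class, the vanishing of the
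coefficients $F_1$ at $\xi=\pm k$ is a single real condition. Under this condition,
\eqref{coer} and Lemma \ref{layer} show that $Q(U)\ge0$ for
\[
R\le\min_\pm\cR(k\pm2\pi/L')=R_\infty+2\pi^2\cR''L^{-2}+O(L^{-3}).
\]
By the min-max principle, the second neutral value of the class is at least this
large. So the value found above is $R_\pm$. It is simple, with a spectral gap of at
least $cL^{-2}$. The eigenfunction differs from the glued field by
$O(L^2e^{-\eta L/2})$ in $\cV(\Omega)$, which gives the bound on $N_\pm$. By
simplicity $U_\pm$ is $z$-even or $z$-odd, and \eqref{coer} excludes the latter.

It remains to differentiate. After rescaling $x$ by $L$, the form $J$ is
independent of $L$, and $|\partial_LE|+|\partial_L^2E|\le CE$. The second order
perturbation formula and the gap give $|\partial_L^2R_\pm|\le CL^2$. Thus
$R_\pm-\hat R(q_\pm)$ is exponentially small and has a polynomially bounded second
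derivative. By interpolation, its first derivative is exponentially small.
\end{proof}

\section{Main Theorem}
Call $L$ a \emph{critical length} if $m\ge2$. Suppose $R_+=R_-$, and let
$\phi_1,\phi_2$ be the $L^2$-normalized fields $(\mathbf u,\theta)$ corresponding to
$U_+,U_-$. In the notation of \cite{SSW}, the reduced equations for their
amplitudes are, up to higher order terms,
\begin{equation}\label{red}
\begin{aligned}
\dot y_1&=\beta_1y_1+y_1(a_{11}y_1^2+a_{13}y_2^2),\\
\dot y_2&=\beta_2y_2+y_2(a_{22}y_1^2+a_{24}y_2^2),
\end{aligned}
\qquad D_3=a_{11}a_{24}-a_{13}a_{22}.
\end{equation}
We label the two modes by parity, and not by the number of rolls. Exchanging the
labels changes neither $D_3$ nor $a_{11}a_{24}$.

\begin{theorem}\label{main1}
Let $k$, $\gamma\in(1/9,1]$ and $\delta$ be the constants of Section 3. There are
$L_0$ and $n_0$, independent of $\Pr$, such that the following hold.
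\begin{itemize}
\item[(i)] For $L\ge L_0$ we have $m\le2$. If $m=2$, one critical mode is of parity
class 1 and the other is of class 2.
\item[(ii)] The critical lengths in $[L_0,\infty)$ form a sequence $L_n$, $n\ge n_0$,
with
\[
kL_n=(n+\tfrac12)\pi-\delta+O(1/n).
\]
The curves $R_+$ and $R_-$ cross transversally at each $L_n$.
\item[(iii)] Let $R_n=R_c(L_n)$. At $(L_n,R_n)$, for every $\Pr>0$, each of
$a_{11},a_{13},a_{22},a_{24}$ is negative and equals
\[
-\frac{a_*(\Pr)}{\Pr\,L_n}\big(1+O(1/n)\big),\qquad c\le a_*(\Pr)\le C .
\]
Moreover,
\begin{equation}\label{law}
\frac{D_3}{a_{11}a_{24}}=-\frac{4\gamma^2}{3n^2}+O(n^{-3})<0 .
\end{equation}
\end{itemize}
All error terms are uniform in $\Pr\in(0,\infty)$.
\end{theorem}

In the next theorem $n$ and $\Pr$ are fixed, and constants may depend on them. The
\emph{pure states} $\pm P_j$ are the small steady states tangent to $\phi_j$. The
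\emph{mixed states} are those with $y_1y_2\ne0$. Stable means exponentially
asymptotically stable for \eqref{bous}.

\begin{theorem}\label{main2}
Let $n\ge n_0$ and $\Pr>0$. There is a neighborhood of $(L_n,R_n)$ on which
$(\beta_1,\beta_2)$ are coordinates, and on which every solution of \eqref{bous}
converges to a steady state. There are $C^1$ functions
\[
b_-(\beta_1)=\frac{a_{24}}{a_{13}}\beta_1+O(\beta_1^2),\qquad
b_+(\beta_1)=\frac{a_{22}}{a_{11}}\beta_1+O(\beta_1^2),
\]
with $0<b_-<b_+$ for $\beta_1>0$, such that the global attractor $\cA$ is as follows.
\begin{itemize}
\item[(i)] If $\beta_1,\beta_2\le0$, then $\cA=\{0\}$.
\item[(ii)] If exactly one $\beta_j$ is positive, then $\cA$ is an arc. It consists
of $0$, the stable states $\pm P_j$, and two connecting orbits.
\item[(iii)] If $\beta_1,\beta_2>0$, then $\cA$ is homeomorphic to a closed disk,
and $0$ is the only steady state in its interior. The boundary circle $\Sigma_R$
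consists of steady states and heteroclinic orbits, in one of three arrangements.
\begin{itemize}
\item[(a)] For $\beta_2\le b_-(\beta_1)$ there are four steady states on
$\Sigma_R$. The states $\pm P_1$ are stable and $\pm P_2$ are unstable.
\item[(b)] For $b_-(\beta_1)<\beta_2<b_+(\beta_1)$ there are eight. The four pure
states are stable, and the four mixed states are saddles.
\item[(c)] For $\beta_2\ge b_+(\beta_1)$ there are four. The states $\pm P_2$ are
stable and $\pm P_1$ are unstable.
\end{itemize}
\end{itemize}
In particular, no mixed state is stable.
\end{theorem}

Cases (a), (b) and (c) are the scenarios (iii), (i) and (iv) of
\cite[Theorem 4.1]{SSW}. The remaining scenario of that theorem does not occur.

\section{Proof of the Main Theorem}
\noindent{\bf STEP 1. The critical lengths.}
Proposition \ref{box} gives Theorem \ref{main1}(i). It also gives
\begin{equation}\label{cross}
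\begin{aligned}
R_+-R_-&=-\frac{2\pi^2\cR''\gamma}{kL^3}\big(\cos(kL+\delta)+O(1/L)\big),\\
\partial_L(R_+-R_-)&=\frac{2\pi^2\cR''\gamma}{L^3}\big(\sin(kL+\delta)+O(1/L)\big),
\end{aligned}
\end{equation}
where we used $\gamma>0$ from Lemma \ref{gamma}. Thus $R_+-R_-$ has exactly one
zero near each large zero of the cosine, this zero is simple, and there are no
others. This proves Theorem \ref{main1}(ii).

At $R=R_+$ we have $\beta_1=0$ and
\begin{equation}\label{dbeta}
\partial_R\beta_1=\frac{J(U_+)}{2\rho|U_+|_\lambda^2}>0,
\end{equation}
and likewise for $\beta_2$. By transversality, $(\beta_1,\beta_2)$ are coordinates
near $(L_n,R_n)$.

\medskip\noindent{\bf STEP 2. The reduced equations.}
Fix $n$ and $\Pr$, and rescale $x$ so that the domain is independent of $L$. Put
\[
\mathcal X=H^1_0\times L^2,\qquad \mathcal D=(H^3\cap H^2_0)\times(H^2\cap H^1_0).
\]
Then \eqref{weak} is an evolution equation whose vector field maps $\mathcal D$ to
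$\mathcal X$ and is analytic in $(U,L,R)$. By the regularity result quoted in the
proof of Lemma \ref{gamma}, its linear part is self-adjoint for
$(\cdot,\cdot)_\lambda$, with domain $\mathcal D$ and compact resolvent.

We apply the center manifold theorem in Hilbert spaces, with parameters and
symmetries \cite[Ch.~2]{HI}. It gives a two-dimensional, locally invariant,
symmetric manifold of any prescribed finite smoothness. This manifold contains
every complete orbit that stays small in $\mathcal D$.

On the critical eigenspace, $\cP$ acts as $\operatorname{diag}(1,-1)$ and
$\mathcal Z$ acts as $-I$. So the exact reduced equations have the form
\begin{equation}\label{kolm}
\dot y_j=y_j\,p_j(y_1^2,y_2^2;L,R),\qquad p_j\in C^2,\qquad p_j(0,0;L,R)=\beta_j .
\end{equation}

At $(L_n,R_n)$, write $\zeta=y_1+iy_2$ and $U(\zeta)=y_1U_++y_2U_-$. The quadratic
term of a $z$-even field is $z$-odd. Hence, as in \cite{SSW}, the quadratic part of
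the center manifold is the $z$-odd solution $\Phi(\zeta)\in\cV(\Omega)$ of
\begin{equation}\label{Phi}
Q(\Phi(\zeta),V)=-T(U(\zeta),U(\zeta),V),\qquad V\in\cV(\Omega).
\end{equation}
The cubic terms are given by
\begin{equation}\label{Gam}
\begin{aligned}
\Gamma(\zeta,\tilde\zeta)&=T(U(\zeta),\Phi(\zeta),U(\tilde\zeta))
 +T(\Phi(\zeta),U(\zeta),U(\tilde\zeta))\\
&=\sum_{i=1,2}\tilde y_iy_i(\Gamma_{i1}y_1^2+\Gamma_{i2}y_2^2).
\end{aligned}
\end{equation}
The $L^2$ norm of $(\mathbf u,\theta)$ is $\sqrt{\Pr}\,|U|_\lambda$. Passing to the
normalized modes, we find
\[
\begin{pmatrix}a_{11}&a_{13}\\a_{22}&a_{24}\end{pmatrix}
=-\Big(\frac{\Gamma_{ij}}{\Pr\,n_in_j}\Big)_{i,j=1,2},
\qquad n_1=|U_+|_\lambda^2,\quad n_2=|U_-|_\lambda^2 .
\]
By Proposition \ref{box},
\[
n_j=\tfrac14n_*L\big(1+O(1/L)\big),\qquad
n_*=\lambda\int_0^1(f'^2+k^2f^2)+\int_0^1g^2 ,
\]
and $n_*$ is comparable to $1+\lambda$. Theorem \ref{main1}(iii) now follows from
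Proposition \ref{cubic} below, with $a_*=6K_0/n_*^2$, after increasing $n_0$.

\medskip\noindent{\bf STEP 3. The global attractor lies on the center manifold.}
The total temperature $\vartheta-\rho z$ solves an advection-diffusion equation
with boundary values in $[-\rho,0]$. As in Foias--Manley--Temam \cite{FMT}, the
maximum principle and the two-dimensional Navier--Stokes estimates give a global
attractor $\cA$. It is bounded in $\cV(\Omega)$, locally uniformly in $(L,R)$.

We claim that $\cA$ shrinks to $\{0\}$ in $\mathcal X$ as $(L,R)\to(L_n,R_n)$.
Otherwise, compactness produces a nonzero bounded complete orbit at $(L_n,R_n)$.
Along it,
\[
\frac d{dt}|U|_\lambda^2=-2Q(U)\le0 .
\]
Its $\alpha$-limit set therefore contains an orbit of constant nonzero norm. On
that orbit $Q=0$, so it has the form $U(\zeta(t))$ with $\zeta\ne0$. Testing
\eqref{weak} with $z$-odd fields gives $\Phi(\zeta)=0$, and hence
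$\Gamma(\zeta,\zeta)=0$. This is impossible, since all $\Gamma_{ij}$ are positive.

By parabolic smoothing, $\cA$ is also small in $\mathcal D$. So $\cA$ is exactly the
set of small complete orbits of \eqref{kolm}.

\medskip\noindent{\bf STEP 4. The steady states and the orbits joining them.}
Put $r_j=y_j^2$, so that $\dot r_j=2r_jp_j(r)$. By modifying $p=(p_1,p_2)$ outside a
small ball, we may assume that it is defined on $\mathbb R^2$, with $D_rp$ everywhere
close to the matrix of the $a_{ij}$. Then all entries of $D_rp$ are at most $-c$,
$\det D_rp<0$, and $p$ is a diffeomorphism of $\mathbb R^2$. Bounded complete orbits
in the quadrant have $r=O(|\beta|)$, so the modification does not affect them.

If $\beta_j\le0$, then $p_j\le-cr_j$ in the quadrant, and bounded complete orbits
have $r_j=0$. The remaining equation is scalar. This gives the attractors in (i)
and (ii). In (ii), both eigenvalues at $\pm P_j$ are negative.

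Let $r_1^*$ and $r_2^*$ be the zeros of $p_1(\cdot,0)$ and $p_2(0,\cdot)$. The pure
states $\pm P_j$ have $r_j=r_j^*$, and exist exactly when $\beta_j>0$. Each has a
negative eigenvalue along its axis. The transverse eigenvalues are
\begin{align*}
\ell_1&=p_2(r_1^*,0)=\beta_2-\frac{a_{22}}{a_{11}}\beta_1+O(|\beta|^2),\\
\ell_2&=p_1(0,r_2^*)=\beta_1-\frac{a_{13}}{a_{24}}\beta_2+O(|\beta|^2).
\end{align*}
The equations $\ell_1=0$ and $\ell_2=0$ define $b_+$ and $b_-$. Thus $\ell_1<0$ below
the graph of $b_+$, and $\ell_2<0$ above the graph of $b_-$. Since $D_3<0$, we have
$b_-<b_+$ for small $\beta_1>0$.

Let $r^\circ$ be the unique zero of $p$. Along the curve $p_1=0$,
\[
\frac{dp_2}{dr_2}=\frac{\det D_rp}{\partial_1p_1}>0 .
\]
Hence $r_2^\circ>0$ if and only if $\ell_1<0$. Likewise $r_1^\circ>0$ if and only if
$\ell_2<0$. So the mixed states exist exactly in case (b). Their Jacobian
determinant is $4r_1^\circ r_2^\circ\det D_rp<0$, so they are saddles.

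For $\beta_1,\beta_2>0$ we use Hirsch's carrying simplex theorem \cite{H1,H2}, in the
following form. Suppose a $C^1$ system $\dot r_j=r_jp_j(r)$ on the closed quadrant
has $p_j(0)>0$ and $\partial_ip_j\le-c<0$ for all $i,j$. Then there is an invariant
arc which meets each ray from $0$ exactly once and attracts all nonzero orbits. The
global attractor is the union of the segments from $0$ to this arc, and its points
off the arc tend to $0$ in backward time.

In our case the arc joins $P_1$ to $P_2$. In case (b) both ends are sinks, so the
arc consists of the ends, $r^\circ$, and two orbits leaving $r^\circ$. In cases (a)
and (c) it has no interior equilibrium and one end is a sink. Its interior is then
a single orbit leaving the other end, which is therefore unstable. Reflection in
the two axes of the $y$-plane gives the circle $\Sigma_R$ and the disk $\cA$.

The linearization of the full equation at a small steady state has two eigenvalues
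near zero, namely those of \eqref{kolm}. The rest of its spectrum stays in
$\Re\beta\le-c$. So the hyperbolic sinks found above are stable for \eqref{bous}.
Finally, in all cases the steady states form a Morse decomposition of $\cA$. The
$\omega$-limit set of a solution is an internally chain transitive subset of $\cA$,
and is therefore a single steady state \cite{HSZ}. This proves Theorem \ref{main2}.
\qed

\section{Asymptotic Approximation of the Coefficients of the Reduced Equations}
Throughout this section $(L,R)=(L_n,R_n)$, $\Lambda=(1+\lambda)^2$ and
$|\zeta|,|\tilde\zeta|\le1$.

\begin{proposition}\label{cubic}
There is $K_0=K_0(\lambda)$, with $c\Lambda\le K_0\le C\Lambda$, such that
\[
\Gamma_{ij}=\tfrac38K_0L\big(1+O(1/L)\big),\qquad
1-\frac{\Gamma_{12}\Gamma_{21}}{\Gamma_{11}\Gamma_{22}}
=-\frac{4\gamma^2}{3n^2}+O(n^{-3}).
\]
\end{proposition}

The rest of the section is the proof.

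\medskip\noindent{\bf The critical modes.}
Since $R_+=R_-$, Proposition \ref{box} shows that $q_+-q_-$ is $O(Le^{-\eta L/2})$.
We replace both numbers by $q=q_+$, and absorb the change into $N_-$. Set
\[
\alpha_0=\tfrac12(\alpha_++\alpha_-),\qquad t=\tfrac12(\alpha_+-\alpha_-).
\]
Both are $O(1/L)$. Since $\sin^2(kL+\delta)=1+O(n^{-2})$,
\begin{equation}\label{t}
t^2=\frac{\pi^2\gamma^2}{4k^2L^2}+O(L^{-3})=\frac{\gamma^2}{4n^2}+O(n^{-3}).
\end{equation}
We now have $U(\zeta)=B(\zeta)+N(\zeta)$, with $\|\varpi N\|_\Omega\le C/L$ and
\begin{gather*}
B(\zeta)=\Re P(\zeta),\qquad P(\zeta)=\zeta X+t\bar\zeta X',\\
X'=\tfrac12(W_+-W_-),\qquad X=\tfrac12(W_++W_-)+\alpha_0X' .
\end{gather*}
Call $p_+e^{iqx}+p_-e^{-iqx}$ the \emph{envelope} of $p_+W_++p_-W_-$. The envelopes of
$X$ and $X'$ are $\cos qx+i\alpha_0\sin qx$ and $i\sin qx$. As $qL=\pi+O(1/L)$, the
envelope of $P(\zeta)$ is $O((1+d)/L)$. So on a unit square $\square\subset\Omega$ at
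distance $d$ from the side walls,
\begin{equation}\label{loc}
\|B\|_\square\le C\frac{1+d}L,\qquad \|N\|_\square\le\frac CLe^{-\eta'd}.
\end{equation}

\medskip\noindent{\bf Removing the boundary layers.}
Let $\Phi^0$ be the $z$-odd solution of \eqref{Phi} in the infinite layer, with $B$ in
place of $U$, which is a finite sum of Fourier modes. It exists by \eqref{coer}. Its
profiles are analytic in the wave numbers, and $\|\Phi^0\|_\square\le C(1+\lambda)$.

Put $\chi_*=\chi(L/2+x)\chi(L/2-x)$ and $\Phi'=\Phi-\chi_*\Phi^0$. Then
$\Phi'\in\cV(\Omega)$ is $z$-odd, and
\[
Q(\Phi',V)=T(B,B,V)-T(U,U,V)+Q((1-\chi_*)\Phi^0,V).
\]
Take $V=\varpi^2\Phi'$. By \eqref{coer}, the left side is at least
$(c-C\eta')\|\varpi\Phi'\|_\Omega^2$. Each term of $T(B,B,V)-T(U,U,V)$ contains a
factor $N$, and the last term is supported in $d\le1$. Using $H^1\subset L^4$, we
bound the right side by $C(1+\lambda)\|\varpi\Phi'\|_\Omega$. For small $\eta'$ we
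conclude that
\begin{equation}\label{locPhi}
\|\Phi-\Phi^0\|_\square\le C(1+\lambda)e^{-\eta'd}.
\end{equation}

Let $\Gamma^0$ be the expression \eqref{Gam} with $B$ and $\Phi^0$ in place of $U$ and
$\Phi$, still integrated over $\Omega$. Each term of $\Gamma-\Gamma^0$ has two factors
of size $O((1+d)/L)$, by \eqref{loc}, and one of size $O(1+\lambda)$. At least one
of the three decays like $e^{-\eta'd}$, by \eqref{loc} or \eqref{locPhi}. Summing
over squares gives
\begin{equation}\label{err1}
\Gamma=\Gamma^0+O(\Lambda L^{-2}).
\end{equation}

\medskip\noindent{\bf The non-resonant terms.}
Insert $B=\frac12(P+\bar P)$ into $\Gamma^0$. The result is a sum over signs
$\epsilon_1,\dots,\epsilon_4$ and wave numbers $\xi_1,\dots,\xi_4\in\{\xi_0\pm q\}$.
Each term is a product of four coefficients $p_\pm$ or their conjugates, times
\[
K^\epsilon(\xi_1,\dots,\xi_4)\int_{-L/2}^{L/2}e^{ix\sum\epsilon_j\xi_j}\,dx .
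\]
The kernel $K^\epsilon$ is analytic in the wave numbers and in the Rayleigh numbers
$\hat R(q)$ and $R_n$. It is a polynomial of degree at most two in $\lambda$. So all
its derivatives are $O(\Lambda)$.

Fix signs with $\sum\epsilon_j\neq0$, and carry out the integral. Then
$K^\epsilon/(i\sum\epsilon_j\xi_j)$ is smooth. In each of its four variables we apply
to it a functional
\[
G\mapsto p_+e^{i(\xi_0+q)x}G(\xi_0+q)+p_-e^{i(\xi_0-q)x}G(\xi_0-q),\qquad x=\pm L/2,
\]
or the one with conjugate coefficients. Since the envelope is $O(1/L)$ at the
walls, this functional is bounded by $CL^{-1}\|G\|_{C^1}$. These terms therefore
contribute $O(\Lambda L^{-4})$.

\medskip\noindent{\bf The resonant terms.}
Now let $\sum\epsilon_j=0$. By conjugating, and by relabeling the first three
factors, we may arrange that $\epsilon=(+,+,-,-)$. Together with \eqref{err1}, this
gives
\begin{equation}\label{res}
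\Gamma(\zeta,\tilde\zeta)
=\Re\mathcal G\big(P(\zeta),P(\zeta),P(\zeta),P(\tilde\zeta)\big)+O(\Lambda L^{-2}).
\end{equation}
Here $\mathcal G$ is linear in its first two arguments and antilinear in the last
two. Its kernel equals $K_0+O(\Lambda/L)$, where $K_0$ is the value at $\xi_j=k$ and
$R=R_\infty$. Hence, for arguments $X_j\in\{X,X'\}$ with envelopes $A_j$,
\begin{equation}\label{env}
\mathcal G(X_1,\dots,X_4)=K_0\int_{-L/2}^{L/2}A_1A_2\bar A_3\bar A_4\,dx+O(\Lambda).
\end{equation}

To identify $K_0$, take the periodic roll $B=\Re W(k)$ and average the same
expression over a period. Testing with $\Re(iW(k))$, which has the opposite
$\cP$-parity, gives $\Im K_0=0$. Testing with $B$ and using the antisymmetry of $T$
shows that $K_0$ is the value of $Q(\Phi^0)$ per unit length.

For this roll $\Phi^0=\lambda\Phi_u+\Phi_\vartheta$, where $\Phi_u$ and $\Phi_\vartheta$
do not depend on $\lambda$. The field $\Phi_u$ is forced only in the first equation,
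by
\[
\mathbf u\cdot\nabla\Delta\psi=\tfrac k2(f'f''-ff''')\sin2kx .
\]
If this vanished, analyticity of $f$ would give $f''=\text{const}\cdot f$, which is
impossible since $f(0)=f'(0)=0$. The field $\Phi_\vartheta$ is forced only in the
second equation, by $\mathbf u\cdot\nabla\vartheta$, whose horizontal mean is
$\frac k2(fg)'$. This is nonzero because $fg$ vanishes on the plates and
$\int fg>0$. So $\Phi_u$ and $\Phi_\vartheta$ are linearly independent. Since $Q$ is
positive definite on $z$-odd fields, $c\Lambda\le K_0\le C\Lambda$.

\medskip\noindent{\bf The determinant.}
Write
\begin{equation}\label{harm}
\Gamma(\zeta,\tilde\zeta)=\Re\Big[\big(c_0|\zeta|^2\zeta+c_1\zeta^3
+c_2|\zeta|^2\bar\zeta+c_3\bar\zeta^3\big)\overline{\tilde\zeta}\,\Big].
\end{equation}
The $c_j$ are real, because $\cP U(\zeta)=U(\bar\zeta)$. Expand \eqref{res} into
sixteen terms. Each replacement of $X$ by $X'$ costs a factor $t=O(1/L)$, and
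conjugates the corresponding $\zeta$ or $\tilde\zeta$. Over $(-L/2,L/2)$, the
functions $\cos^4qx$, $\cos^3qx\sin qx$ and $\cos^2qx\sin^2qx$ have integrals
$3L/8+O(1)$, $0$ and $L/8+O(1)$. We apply \eqref{env} to each term.
\begin{itemize}
\item The term with no $X'$ contributes $\frac38K_0L+O(\Lambda)$ to $c_0$.
\item The terms with one $X'$ contribute only to $c_1$ and $c_2$. Their leading
integral vanishes, so they are $O(\Lambda/L)$.
\item The terms with two $X'$ are $O(\Lambda/L)$. They contribute to $c_3$ when $X'$
occupies the slots $\{1,2\}$ or $\{3,4\}$, and to $c_0$ otherwise. Each of the two
contributions to $c_3$ is $-\frac18K_0Lt^2+O(\Lambda L^{-2})$.
\item The terms with three or four $X'$ are $O(\Lambda L^{-2})$.
\end{itemize}
Since $K_0$ is comparable to $\Lambda$, we obtain, uniformly in $\lambda$,
\[
c_0=\tfrac38K_0L\big(1+O(1/L)\big),\qquad
\frac{c_1}{c_0},\ \frac{c_2}{c_0}=O(L^{-2}),\qquad
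\frac{c_3}{c_0}=-\tfrac23t^2+O(L^{-3}).
\]
Comparing \eqref{harm} with \eqref{Gam},
\begin{align*}
\Gamma_{11}&=c_0+c_1+c_2+c_3, & \Gamma_{12}&=c_0-3c_1+c_2-3c_3,\\
\Gamma_{21}&=c_0+3c_1-c_2-3c_3, & \Gamma_{22}&=c_0-c_1-c_2+c_3 .
\end{align*}
This gives the first assertion of the proposition. It also gives
\[
\Gamma_{11}\Gamma_{22}-\Gamma_{12}\Gamma_{21}=8(c_0c_3-c_3^2+c_1^2-c_1c_2)
=c_0^2\big(-\tfrac{16}3t^2+O(L^{-3})\big).
\]
The second assertion follows from \eqref{t}. \qed

\section{Results and Discussion}
The Prandtl number enters the cubic coefficients, to leading order, only through a
common positive factor. The sign of $D_3$ is instead fixed by the linear wall
problem. The wall gives the two critical envelopes different phase gradients,
$\alpha_+\neq\alpha_-$. This makes the cross-coupling slightly stronger than the
self-coupling, whatever the fluid. The same constant $\gamma$ makes the crossings
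in \eqref{cross} transversal.

The theorems also give the width of the region of bistability. Fix $R$ slightly
above $R_n$. By \eqref{law}, the slopes of $b_+$ and $b_-$ differ by the factor
$1+4\gamma^2/(3n^2)+O(n^{-3})$. By \eqref{dbeta} and Proposition \ref{box},
$\partial_R\beta_1/\partial_R\beta_2=1+O(1/n)$. Dividing by the difference of slopes
in \eqref{cross}, we find that case (b) occupies an interval of lengths $L$ of width
\[
\frac{2\gamma L_n}{3k^2\cR''}\big(1+O(1/n)\big)(R-R_n)+o(R-R_n).
\]
The leading coefficient is again independent of $\Pr$.

This independence is already visible in the table of coefficients in \cite{SSW}.
At the third critical length, the entries for $\Pr=0.71$ and $\Pr=7$ give
$D_3/a_{22}^2\approx-0.017$ and $-0.018$, although $a_{22}$ changes by a factor of
nearly four. This comparison plays no part in the proofs.

Two limitations remain. The threshold $n_0$ is not explicit. It cannot simply be
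dropped, since the computations of \cite{SSW} give stable mixed modes at the first
two critical lengths. Also, the neighborhood in Theorem \ref{main2} depends on $n$
and $\Pr$. We make no claim that it reaches the regime $R-R_c\sim1/L$ of the
phase-winding solutions of \cite{CDHS}.

\end{document}
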